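\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Claim}[Theorem]{Claim}
\newcommand{\ex}{\mathrm{ex}_{\mathcal{P}}}
\newcommand{\done}{\hspace*{\fill}$\square$\medskip}

\begin{document}
\title{A short proof of the extremal bound for $C_{5}$-free planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Dowden's theorem that a planar graph
on $n \geq 11$ vertices with no $C_{5}$ has at most $\frac{12n-33}{5}$ edges.
It consists of one double count and one induction, and it needs neither a
decomposition into triangular blocks nor an examination of the graphs on $11$,
$12$ and $13$ vertices. We also describe graphs attaining the bound whenever
$n = 5t^{2}-6$ with $t \geq 3$.
\end{abstract}

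\section{Introduction}

Extremal graph theory asks how many edges a graph can have if some fixed
subgraph $H$ is forbidden. The planar version of this question was raised by
Dowden~\cite{dow}, who wrote $\ex(n,H)$ for the largest number of edges in an
$n$-vertex planar graph that is \emph{$H$-free}, i.e.~has no subgraph
isomorphic to $H$. His main theorem is that
\[
\ex(n,C_{5}) \leq \frac{12n-33}{5} \quad \textrm{for all } n \geq 11,
\]
with equality for infinitely many $n$.

The proof in~\cite{dow} is an induction that starts from a check of the cases
$n \in \{11,12,13\}$, the details of which are not given. A weaker bound,
proved separately, is used to reduce to $2$-connected graphs of minimum degree
at least $3$, and these are then handled by a long analysis of an auxiliary
graph.

The shortest earlier proof that we know is that of Gy\H{o}ri, Wang and
Zheng~\cite{gwz}, which applies the contribution method of Ghosh, Gy\H{o}ri,
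Martin, Paulos and Xiao~\cite{ggmpx}. They partition the edges into `triangular
blocks', classify these, replace faces by `pseudofaces', and assign fractions
of vertices and faces to each block. Six cases then give
$9n \leq 23e - 33f$, where $e$ and $f$ count the edges and faces. This covers
the $2$-connected graphs of minimum degree at least $3$. For all other graphs
they refer to~\cite{dow}, and so the weaker bound and the three initial cases
are still required.

We shall simplify both halves of the argument. In Section~\ref{count}, we
obtain the inequality $9n \leq 23e-33f$ of~\cite{gwz} directly, by letting the
faces make payments to their vertices and looking at one vertex at a time. The
graph is never decomposed or altered. In Section~\ref{full}, we make the usual
reductions (as in \cite{dow}, \cite{ggmpx} and~\cite{glz}), but apply them to a
stronger statement that is true for every $n$. The only initial cases are then
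$K_{1}$ and $K_{4}$, and no preliminary bound is needed.
Section~\ref{examples} shows that the result is tight, and
Section~\ref{concluding} contains some final comments.

All graphs are finite and simple. Apart from the Jordan curve theorem, we
assume only Euler's formula and the fact that every face of a $2$-connected
plane graph is bounded by a cycle.

\section{$\mathbf{C_{5}}$ --- a double count} \label{count}

This section contains the only part of the upper bound in which planarity is
used. The first two claims in the proof have precedents:
Claim~\ref{sqclaim} is from \cite[Section 3]{dow}, and versions of
Claim~\ref{skipclaim} underlie both \cite[Section 4, Part IV]{dow} and the
pseudofaces of~\cite{gwz}.

\begin{Lemma} \label{core}
Let $G$ be a $2$-connected $C_{5}$-free plane graph with $n \geq 5$ vertices,
$e$ edges and minimum degree at least $3$. Then $5e \leq 12n-33$.
\end{Lemma}
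\textbf{Proof}
All faces (including the outer one) are bounded by cycles, so none has size $5$
and each vertex $v$ lies on $\deg(v)$ different faces. Let $f_{i}$ be the
number of faces of size $i$, which we call \emph{$i$-faces}, and let
$f = \sum_{i} f_{i}$.

Call a face \emph{large} if its size is at least $6$, and call an edge
\emph{exposed} if it lies between a $3$-face and a large face. A vertex of a
large face $F$ is \emph{skippable} on $F$ if its two neighbours along $F$ are
adjacent in $G$.

\begin{Claim} \label{sqclaim}
No edge lies between a $3$-face and a $4$-face.
\end{Claim}
\textbf{Proof}
Suppose that $uvw$ and $uvxy$ are faces. If $w=x$ then $\deg(v)=2$, and if
$w=y$ then $\deg(u)=2$. Otherwise, $uwvxy$ is a $C_{5}$.
\textbf{End of Proof of Claim~\ref{sqclaim}}

\begin{Claim} \label{skipclaim}
A large face of size $i$ has at most $i-6$ skippable vertices.
\end{Claim}
\textbf{Proof}
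Two consecutive vertices of the face cannot both be skippable, since the two
chords that bypass them would lie outside the face and would have to cross.
Hence, if there were $i-5$ skippable vertices, we could bypass them all at once
and obtain a $C_{5}$.
\textbf{End of Proof of Claim~\ref{skipclaim}}

\medskip
Now let the faces pay their vertices as follows:
\begin{itemize}
\item a $3$-face with exactly $j \geq 1$ exposed edges pays $1+\frac{1}{j}$ to
the vertex opposite each of these edges;
\item a $4$-face pays $2$ to each of its vertices;
\item a large face pays $6$ to each of its skippable vertices, and $3$ to each
of its other vertices.
\end{itemize}

\begin{Claim} \label{sixclaim}
Every vertex $v$ receives at least $6$.
\end{Claim}
\textbf{Proof}
If $v$ lies on a $4$-face, then by Claim~\ref{sqclaim} this face and the two
next to it around $v$ each pay $v$ at least $2$. If $v$ lies on two large
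faces, then each pays at least $3$.

So we may assume that the faces at $v$ are all $3$-faces, except possibly for
one large face. The neighbours of $v$ then form a path, and four consecutive
vertices of this path would form a $C_{5}$ with $v$. Thus $\deg(v)=3$. Let the
faces at $v$ be $vxu$, $vuy$ and $F$.

If $F$ is large and $xy$ is an edge, then $F$ alone pays $6$. Otherwise, $xuy$
is not a face: either $xy$ is not an edge, or $F=vxy$ and a face $xuy$ would
force $G=K_{4}$. A second $3$-face $xuw$ on the edge $xu$ would therefore have
$w \notin \{v,y\}$, making $vxwuy$ a $C_{5}$. So $xu$ is exposed, by
Claim~\ref{sqclaim}. By symmetry, in every $3$-face at $v$ the edge opposite
$v$ is exposed.

If $F$ is a $3$-face, then no edge at $v$ is exposed, and so $v$ receives
$2+2+2$. If $F$ is large, then $v$ receives at least
$3+\frac{3}{2}+\frac{3}{2}$, because $vu$ is not exposed.
\textbf{End of Proof of Claim~\ref{sixclaim}}

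\medskip
A $3$-face with $j$ exposed edges pays out at most $1+j$, and there are at most
$\sum_{i \geq 6} if_{i}$ exposed edges altogether. A $4$-face pays out $8$, and
a large face of size $i$ pays out at most $3i+3(i-6)$, by
Claim~\ref{skipclaim}. Hence, Claim~\ref{sixclaim} gives
\[
6n \leq f_{3} + 8f_{4} + \sum_{i \geq 6} (7i-18)f_{i}.
\]
Multiplying by $3$ and comparing the coefficients of each $f_{i}$, we obtain
\[
18n \leq 3f_{3} + 24f_{4} + \sum_{i \geq 6} (21i-54)f_{i}
\leq \sum_{i} (23i-66)f_{i} = 46e - 66f.
\]
Substituting $f = e-n+2$ turns this into $20e \leq 48n-132$, as required.
\done

\section{$\mathbf{C_{5}}$ --- the full result} \label{full}

We shall now remove the assumptions on degree and connectivity. The bound
$5e \leq 12n-33$ fails for some small graphs, so rather than beginning an
induction beyond them, we let the induction identify the ones that matter.

\begin{Definition}
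A graph with $n \geq 1$ vertices and $e$ edges is \emph{heavy} if
\[
e \geq 2n-2 \quad \textrm{and} \quad 5e > 12n-33.
\]
A \emph{$K_{4}$-tree} is a connected graph in which every block is a $K_{4}$.
We regard $K_{1}$ as a $K_{4}$-tree with no blocks.
\end{Definition}

A $K_{4}$-tree with $b$ blocks has $n=3b+1$ vertices and $6b = 2n-2$ edges, and
so it is heavy exactly when $b \leq 3$.

\begin{Lemma} \label{heavy}
Every heavy $C_{5}$-free planar graph is a $K_{4}$-tree, and hence has at most
three blocks and at most ten vertices.
\end{Lemma}
\textbf{Proof}
Let $G$ be such a graph, with $n$ vertices and $e$ edges. We use induction on
$n$. If $n \leq 4$, then $e \geq 2n-2$ forces $G$ to be $K_{1}$ or $K_{4}$. If
$n \geq 5$, then Lemma~\ref{core} shows that $G$ has a vertex of degree at most
$2$ or is not $2$-connected.

Suppose first that $\deg(v) \leq 2$. Then $G-v$ is heavy too, so it is a
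$K_{4}$-tree with at most three blocks. In particular, it has $2n-4$ edges, and
so $\deg(v)=2$. A shortest path in $G-v$ between the two neighbours of $v$
contains at most two vertices of each block, and thus has length $1$, $2$
or~$3$. We can make the length exactly $3$ by diverting the first edge, if
necessary, through one or both of the other vertices of its block. Adding $v$
now gives a $C_{5}$, so this case cannot occur.

Thus $G$ is not $2$-connected, and so it is the union of two smaller (possibly
disconnected) graphs $G_{1}$ and $G_{2}$ with exactly one vertex in common. Let
$G_{i}$ have $n_{i}$ vertices and $e_{i}$ edges, so that $n_{1}+n_{2}=n+1$ and
$e_{1}+e_{2}=e$. By induction, each $G_{i}$ is a $K_{4}$-tree or is not heavy,
and hence satisfies
\[
\textrm{(a) } e_{i} \leq 2n_{i}-2 \qquad \textrm{or} \qquad
\textrm{(b) } 5e_{i} \leq 12n_{i}-33.
\]
Either way, $5e_{i} \leq 12n_{i}-12$. So if (b) held for one of the two graphs,
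we would have $5e \leq 12(n+1)-45 = 12n-33$, which is false. Hence both graphs
violate (b) and satisfy (a). Since $e \geq 2n-2 = (2n_{1}-2)+(2n_{2}-2)$, they
both satisfy (a) with equality. Thus $G_{1}$ and $G_{2}$ are heavy, so they are
$K_{4}$-trees, and therefore so is $G$.
\done

Dowden's bound follows at once:

\begin{Theorem} \label{mainthm}
If $n \geq 11$, then $\ex(n,C_{5}) \leq \frac{12n-33}{5}$.
\end{Theorem}
\textbf{Proof}
For $n \geq 11$, we have $\frac{12n-33}{5} > 2n-3$. A $C_{5}$-free planar graph
with $n$ vertices and more than $\frac{12n-33}{5}$ edges would thus be heavy,
contradicting Lemma~\ref{heavy}.
\done

\section{$\mathbf{C_{5}}$ --- extremal graphs} \label{examples}

For completeness, we now show that Theorem~\ref{mainthm} is tight. Infinite
families of extremal graphs are already given in \cite{dow} and~\cite{gwz}. We
use the same ingredients as Dowden, namely many copies of $K_{4}$ and three
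\emph{diamonds} (copies of $K_{4}$ minus an edge), and we arrange them along
the following cubic graph.

\begin{Lemma} \label{cubic}
For each integer $t \geq 3$, there is a cubic bipartite planar graph $Q$ on
$2t^{2}-6$ vertices with three `special' edges such that every $C_{4}$ in $Q$
contains a special edge.
\end{Lemma}
\textbf{Proof}
Cut an upward-pointing equilateral triangle of side $t$ into $t^{2}$ triangular
cells of side $1$, and discard the three corner cells to leave a hexagon. Let
$H$ be the graph on the remaining cells in which two cells are adjacent if they
share a side. This is a subgraph of the hexagonal lattice, so it has no
$C_{4}$, and each of its edges joins an upward cell to a downward cell. The
cells with a side on the rim of the hexagon have degree $2$, and all others
have degree $3$. Exactly three cells of degree $2$ point downwards, namely
those next to the discarded corners.

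Draw one copy of $H$ on the front of the hexagon and one on the back, and join
the two copies of each cell of degree $2$ by a \emph{rung} across the rim. This
gives a cubic graph $Q$ drawn on a sphere. It is bipartite, as we may exchange
the two colours on the back. Let the special edges be the three rungs at
downward cells.

The rungs form a matching, so any $C_{4}$ in $Q$ consists of two rungs and one
edge from each copy of $H$. These two rungs are at adjacent cells, one of which
points downwards, and so one of them is special.
\done

\begin{Theorem} \label{tight}
If $n=5t^{2}-6$ for an integer $t \geq 3$, then
$\ex(n,C_{5}) = \frac{12n-33}{5}$.
\end{Theorem}
\textbf{Proof}
Take $Q$ from Lemma~\ref{cubic}, and let $m=2t^{2}-6$. Subdivide each special
edge twice and every other edge once. For each original vertex $q$, join its
three new neighbours by a triangle drawn around $q$, creating a $K_{4}$.
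Finally, replace the middle edge $xy$ of each subdivided special edge by a
diamond whose non-adjacent vertices are $x$ and $y$. The resulting planar graph
$G$ has
\[
m + \left( \frac{3m}{2}-3 \right) + 12 = \frac{5m}{2}+9 = n
\]
vertices and $6m+15 = \frac{12n-33}{5}$ edges.

The edges of $G$ are partitioned into \emph{pieces}: the $m$ copies of $K_{4}$
and the three diamonds. Two pieces share at most one vertex, and no vertex is
in three pieces. Suppose that $C$ is a $C_{5}$ in $G$. It is too long to lie in
one piece, and it passes through each piece at most once, since a piece shares
at most three of its vertices with other pieces. Hence $C$ follows a cycle $Z$
of $Q$, using at least one edge for each vertex of $Z$ and at least two more
for each special edge of $Z$. By Lemma~\ref{cubic}, either $Z$ has length at
least $6$, or it has length $4$ and contains a special edge. In both cases $C$
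has at least six edges, a contradiction.

Thus $G$ is $C_{5}$-free, and Theorem~\ref{mainthm} completes the proof.
\done

\section{Concluding remarks} \label{concluding}

The payments in Section~\ref{count} are best understood by looking at the
graphs of Theorem~\ref{tight}, where nothing is wasted. The centre of a $K_{4}$
receives $2+2+2$, a vertex shared by two pieces receives $3+3$, and each
remaining vertex of a diamond receives $3+\frac{3}{2}+\frac{3}{2}$.

Lemma~\ref{heavy} also explains the threshold $n \geq 11$, since a
$K_{4}$-tree with three blocks has $10$ vertices and $18 > \frac{87}{5}$ edges.
Indeed, it settles all the small cases. For $n \leq 11$, every graph with at
least $2n-2$ edges is heavy. Hence $\ex(n,C_{5}) = 2n-2$ for
$n \in \{1,4,7,10\}$, with the $K_{4}$-trees as the only extremal graphs, and
$\ex(n,C_{5}) = 2n-3$ for all other $n \leq 11$. The latter value is attained
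by joining both ends of an edge to $n-2$ further vertices.

\end{document}
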